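# Spin squeezing in the Mott insulating regime beyond gap protection: exact role of anisotropy in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Mott insulating chain of $N$ two-component bosons is known to emulate one-axis twisting when the anisotropy $1-\Delta$ of the superexchange is much smaller than the spin-wave gap, which is of order $N^{-2}$. The best squeezing then requires a time much longer than $N^{7/3}$. We prove that the actual crossover lies at $1-\Delta\sim N^{-4/3}$, and we determine the squeezing parameter there exactly as $N\to\infty$. At $1-\Delta=\tfrac12 3^{1/3}N^{-4/3}$ the chain attains the one-axis-twisting optimum, including its prefactor, in a time $2\cdot3^{-1/6}N^{5/3}$. On the strongly anisotropic side of the crossover the best squeezing approaches $\sqrt{(1-\Delta)/6}$. The effect of pinned holes is also obtained. The proof treats the full spin-1/2 Hamiltonian and uses its quantum-group currents.

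## I. Introduction

Entangled atoms can measure a phase more precisely than independent ones, and spin squeezing is the most common way to obtain this gain [1]. For $N$ spins 1/2 with collective spin $\mathbf S$ it is quantified by [2]

$$\xi^2=\frac{N\min_\perp \operatorname{Var}S_\perp}{|\langle \mathbf S\rangle|^2},\tag{1}$$

where the minimum runs over directions orthogonal to the mean spin. The benchmark is the one-axis twisting (OAT) model, which reaches $\xi^2\simeq\frac12 3^{2/3}N^{-2/3}$ using all-to-all interactions [3].

Atoms in a deep optical lattice interact only with their neighbours. Hernández Yanes, Niezgoda and Witkowska [4] showed, by perturbation theory and numerics, that an XXZ chain nevertheless follows OAT when $|1-\Delta|\ll\pi^2/N^2$. The mechanism is protection of the Dicke manifold by the spin-wave gap [5], which also underlies Refs. [6,7]. Its cost is a squeezing time much longer than $N^{7/3}$ in superexchange units.

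Outside this window the dynamics has been studied by semiclassical numerics [8], hydrodynamic arguments [9] and rotor/spin-wave theory [10,11]. These works predict no scalable squeezing for a nearest-neighbour chain at fixed $\Delta$, and about 2 dB has been observed in such a chain [12]. Reference [11] proposes that OAT survives when the slowest spin wave oscillates within the squeezing time. If the $\Delta$ dependence of the sound velocity is retained, this criterion suggests the scale $N^{-4/3}$. Phase waves are also known to reduce the Ramsey contrast of one-dimensional gases [13], and multimode effects limit squeezing in condensates [14]. To our knowledge, however, no controlled result for the squeezing of the chain exists beyond the gap-protected window. A recent rigorous study of its spin-wave dynamics concerns two magnons [15].

In this paper we compute $\xi^2(t)$ at $1-\Delta\sim N^{-4/3}$ with a proved error bound. The OAT optimum remains attainable at an anisotropy of order $N^{2/3}$ times the gap, which shortens the squeezing time accordingly. We also show that the exponent $4/3$ is sharp within the crossover, and we treat pinned holes.

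The algebraic input is the quantum-group structure of the open chain [16], whose influence on transverse spin dynamics was recently discussed in Ref. [17]. The stability argument adapts the nested-cutoff propagation estimates of scattering theory [18].

## II. Model

At unit filling and strong interactions, the two-component Bose–Hubbard model with equal intraspecies interactions reduces to the XXZ chain [4,19]. We take open boundaries and set $\hbar=J_\perp=1$:

$$H=\sum_{j=1}^{N-1}\Big(\tfrac14-S^x_jS^x_{j+1}-S^y_jS^y_{j+1}-\Delta S^z_jS^z_{j+1}\Big)=H_0+\delta V.\tag{2}$$

Here $\delta=1-\Delta$, $V=\sum_jS^z_jS^z_{j+1}$ and $H_0=\sum_j\Pi_j$, where $\Pi_j$ projects the bond $(j,j+1)$ onto its singlet. We write $\sigma_j=2S_j^z$.

The initial state $\Psi_0$ is polarized along $x$, and $\Psi(t)=e^{-iHt}\Psi_0$. Invariance under a $\pi$ rotation about $x$ gives $\langle S_y\rangle=\langle S_z\rangle=0$ at all times.

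We consider the easy-plane side, $\Delta=\cos\gamma$ with $\gamma>0$, and define

$$g=N^2\gamma^3,\qquad r=\frac{\gamma t}{2N},\qquad \tau=\gamma Nr\simeq\delta\, t.\tag{3}$$

Fixed $g$ means $\delta\simeq\frac12g^{2/3}N^{-4/3}$. The sound velocity is $\gamma/2$ to leading order, so $r$ counts how many times sound has crossed the chain.

## III. Role of anisotropy

For $r>0$ let

$$c_m=\frac{\sin^2\pi mr}{(\pi m)^2},\qquad C(x,y)=r^2+2\sum_{m\ge1}c_m\cos\pi mx\,\cos\pi my,$$

$$w(r)=\int_0^1\!\!\int_0^1C(x,y)^3\,dx\,dy+\frac34\sum_{m\ge1}c_m^2c_{2m}.\tag{4}$$

**Theorem.** There is $c>0$ such that, uniformly for $g$ and $r$ in compact subsets of $(0,\infty)$,

$$N^{2/3}\xi^2(t)=F_g(r)+O(N^{-c}),\qquad F_g(r)=\frac{1+g^2w(r)/6}{g^{2/3}r^2}.\tag{5}$$

For every fixed $r_0>0$, the minimum of $N^{2/3}\xi^2$ over $0\le r\le r_0$ differs from $\min_{0<r\le r_0}F_g(r)$ by $o(1)$.

The theorem follows from an expansion of the evolved transverse spin, valid in Hilbert-space norm:

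$$e^{iHt}S_ye^{-iHt}\Psi_0=\Big[S_y+\tau S_z-\frac{g}{12\sqrt N}\sum_j\varphi_j^3\Big]\Psi_0+O(N^{1/2-c}).\tag{6}$$

The field $\varphi_j$, given in Eq. (E4), is linear in the $\sigma_l$. It solves the wave equation with reflecting ends, driven by the initial projection noise, and its covariance tends to $C$.

The term $\tau S_z$ is the OAT shear. The cubic term comes from the curvature of the Bloch sphere, evaluated on the local phase instead of the collective one. It is smaller than the shear by a factor $N^{-1/3}$, yet it sets the best squeezing, which is why such a precise expansion is needed. Appendices A–E derive Eq. (6), and Appendix F deduces the theorem.

## IV. Best squeezing and best squeezing time

Appendix F also shows that

$$w(r)\ge r^6,\qquad w(r)\ge r^4/8,\qquad w(r)=r^4/8+O(r^5)\quad(r\to0),\tag{7}$$

with equality in the first relation exactly at integer $r$. Inserting these in Eq. (5) and minimizing over $r$ gives

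$$\min_rF_g(r)\ \ge\ \max\Big\{\tfrac12\,3^{2/3},\ g^{1/3}/\sqrt{12}\Big\}.\tag{8}$$

Both bounds are sharp.

**The OAT optimum.** The first bound is attained if and only if $r=n$ and $g=\sqrt3/n^3$ for a positive integer $n$. At these times all $c_m$ vanish, meaning that the sound waves have refocused. The fastest case is $n=1$:

$$1-\Delta\simeq\tfrac12\,3^{1/3}N^{-4/3},\qquad t\simeq2\cdot3^{-1/6}N^{5/3},\qquad \xi^2\simeq\tfrac12\,3^{2/3}N^{-2/3}.\tag{9}$$

Tuning to these values affects only the prefactor, since the scaling $N^{-2/3}$ holds for every fixed $g$. As $g\to0$, choosing $r$ to be the integer nearest $3^{1/6}g^{-1/3}$ shows that $\min_rF_g\to\frac12 3^{2/3}$.

**Saturation.** As $g\to\infty$ the second bound is attained asymptotically, at $r\simeq48^{1/4}g^{-1/2}$. The size of the chain then drops out:

$$\xi^2\simeq\frac1{\tau^2}+\frac{\delta\,\tau^2}{24},\qquad \xi^2_{\rm best}\simeq\sqrt{\frac{1-\Delta}{6}},\qquad t_{\rm best}\simeq\frac{24^{1/4}}{(1-\Delta)^{5/4}}.\tag{10}$$

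The ratio to the OAT optimum diverges as $g^{1/3}$. Thus $N^{-4/3}$ is the scale at which OAT is lost.

## V. Doping of holes

Pinned holes cut the chain into independent open segments [4]. Consider a fixed number of segments containing $f_iN$ atoms, with fixed $f_i>0$ and $\sum_if_i=1$.

Equation (6) applies to segment $i$ with $g_i=f_i^2g$ and $r_i=r/f_i$, while the shear $\tau$ is common to all segments. Variances add, and Appendix F gives

$$N^{2/3}\xi^2\to\frac1{g^{2/3}r^2}\Big[1+\frac{g^2}{6}\sum_if_i^5\,w(r_i)+\frac{g^2}{36}\sum_if_i\Big(A_i-\sum_kf_kA_k\Big)^2\Big].\tag{11}$$

Here $A_i=f_i^2A(r_i)$ and $A(r)=3r\int_0^1C(x,x)\,dx$. The last term arises because the segments have different optimal squeezing directions.

Such holes therefore preserve the exponent $2/3$. For small $r$ one has $A_i=\frac32r^2+\frac32r^3/f_i$, so the last sum is $O(r^6)$. The first sum is at least $r^4/8$ and equals $r^4/8+O(r^5)$. Hence the saturation law (10) is unchanged at leading order.

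## VI. Summary and conclusions

Gap protection is sufficient for one-axis twisting in a Mott insulating chain, but it is not necessary. The relevant comparison is between the squeezing time and the sound crossing time, which places the crossover at $1-\Delta\sim N^{-4/3}$. We obtained the exact crossover function and the anisotropies at which the OAT optimum is recovered.

The results are asymptotic. The exponent $c$ supplied by the proof is small, and we make no claim of accuracy for short chains. The theorem covers times of order $N^{5/3}$ and says nothing about much later recurrences. Equation (10) is proved with $N\to\infty$ taken before $g\to\infty$, and not for an infinite chain at fixed $\Delta$. Mobile holes, inhomogeneous fields and non-zero temperature are not treated.

## Appendix A: Equations of motion for dressed spin waves

Throughout the appendices $g$ lies in a compact subset of $(0,\infty)$ and $|t|\le T=2Nr_0/\gamma$. Thus $\gamma\asymp N^{-2/3}$ and $T\asymp N^{5/3}$. For operators, $O(\cdot)$ refers to the norm. *Negligible* means $O(N^{-k})$ for every $k$. Bounds are uniform in sites, modes and times. The mode cutoff $\Lambda$ is an integer with $1\le\Lambda\le N^{0.12}$.

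Let $x_j=(j-\frac12)/N$ and

$$\alpha_j=\gamma\sum_{l\ne j}\big[\operatorname{sgn}(j-l)+1-2x_j\big]S^z_l .$$

We unfold the chain into a ring of $2N$ points $\nu=(j,\pm)$, with $x_\nu=\pm x_j$ and $\alpha_\nu=\pm\alpha_j$. An overline denotes the average over sites. Fourier components and low-frequency parts are

$$\tilde O_m=\overline{e^{i\pi mx}O},\qquad O^<_\nu=\sum_{|m|\le\Lambda}e^{-i\pi mx_\nu}\tilde O_m .$$

Define the dressed spin operators

$$e_\nu=e^{i\alpha_\nu}S_j^+=\tfrac12-n_\nu+iY_\nu,\qquad a_\nu=Y_\nu+iS^z_j,\tag{A1}$$

with $n_\nu$ and $Y_\nu$ Hermitian. Since $\alpha_j$ does not involve site $j$, these are ordinary spin operators in a rotated frame. In particular, $n_\nu=a_\nu^\dagger a_\nu$ is a projector.

Let $\mathcal J_j=\exp[i\gamma\sum_l\operatorname{sgn}(j-l)S^z_l]\,S_j^+$ be the density of the quantum-group raising operator [16]. The bond term $H_j$ of Eq. (2) commutes with $\mathcal J_l$ for $l\ne j,j+1$. Acting on the four states of the bond gives

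$$i[H_j,\mathcal J_j]=\tfrac12\sin\gamma\;\mathcal J_{j+1}-\tfrac{i\Delta}2\rho_j',\qquad i[H_j,\mathcal J_{j+1}]=-\tfrac12\sin\gamma\;\mathcal J_j+\tfrac{i\Delta}2\rho_j',$$

where

$$\rho'_j=\mathcal J_j\sigma_{j+1}-\sigma_j\mathcal J_{j+1}=\frac{\rho_j}{\cos(\gamma/2)}-i\tan\tfrac\gamma2\,(\mathcal J_j+\mathcal J_{j+1}),$$

$$\rho_j=e^{i\gamma(\sum_{l<j}S^z_l-\sum_{l>j+1}S_l^z)}\,(S_j^+\sigma_{j+1}-\sigma_jS^+_{j+1}).$$

Therefore, for any functions $v_j$ of $S_z$,

$$i\Big[H,\sum_j\mathcal J_jv_j\Big]=\tfrac12\sin\gamma\,(\mathcal J_Nv_N-\mathcal J_1v_1)+\frac12\sum_{j<N}\Big[\frac{i\Delta\rho_j}{\cos(\gamma/2)}-\tan\tfrac\gamma2\,(\mathcal J_j+\mathcal J_{j+1})\Big](v_{j+1}-v_j).\tag{A2}$$

For $|m|\le\Lambda$ choose

$$v_j=e^{i\gamma\mu+i\kappa(j-1/2)},\qquad \mu=S_z+\tfrac12,\qquad \kappa=(\pi m-2\gamma\mu)/N=O(\gamma).$$

Then $\mathcal J_jv_j=e^{i\pi mx_j}e_{j,+}$. The $(j,-)$ terms follow by reversing the signs of $\gamma$ and $\kappa$.

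The end terms are $\mathcal J_1v_1=S_1^+e^{i\kappa/2}$ and $\mathcal J_Nv_N=(-1)^mS_N^+e^{-i\kappa/2}$. Their contributions cancel between the two signs up to $O(\gamma^2)$. The term containing $\tan\frac\gamma2$ equals $-i\tan\frac\gamma2\sum_j\mathcal J_jv_j\sin\kappa+O(\gamma^2)$. Adding both signs and dividing by $2N$, we obtain

$$i[H,\tilde e_m]=-i\omega_m\tilde e_m+\frac{i\gamma^2}N\tilde e_mS_z+R_m+O(N^{-7/3}),\qquad\omega_m=\frac{\pi m\gamma}{2N}.\tag{A3}$$

To describe the remainder $R_m$, which comes from $\rho_j$, define $b_{j,\pm}$ by

$$\rho_j(\pm\gamma)\,e^{\pm i\gamma(1-2j/N)\mu}=\tfrac12(\sigma_{j+1}-\sigma_j)+b_{j,\pm}.$$

Summing the first part by parts gives

$$R_m=\Big[\frac{2i}N\sin\frac{\pi m}{2N}\sum_j\cos(\pi mx_j)S^z_j-\frac1{2N}\sum_{j<N,\pm}\pm\, e^{\pm i\pi mj/N}b_{j,\pm}\Big]\frac{\Delta\sin(\kappa/2)}{\cos(\gamma/2)}.\tag{A4}$$

The operator $b=b_{j,\pm}$ is odd under exchange of sites $j$ and $j+1$, so $b=\Pi_jb+b\Pi_j$.

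Up to $O(\gamma)$, the phase in $b$ and the phases $\alpha_{j,\pm}$, $\alpha_{j+1,\pm}$ coincide with one operator that involves neither site. In the frame rotated by that operator, $b$ becomes $S_j^+\sigma_{j+1}-\sigma_jS_{j+1}^+-\frac12(\sigma_{j+1}-\sigma_j)$. This operator and its adjoint annihilate $|\!\rightarrow\rightarrow\rangle$. Hence

$$b^\dagger b+bb^\dagger\lesssim n_{j,\pm}+n_{j+1,\pm}+\gamma^2.\tag{A5}$$

Finally, $e_{l,\pm}$ commutes with the same exchange for $l\ne j,j+1$. The two remaining terms of $\tilde e_m$ have a sum that is symmetric up to $O(\gamma/N)$. Thus

$$[\Pi_j,\tilde Y_m]=O(\gamma/N),\qquad[\Pi_j,\bar n]=O(\gamma/N).\tag{A6}$$

## Appendix B: Energy distribution of the initial state

**Lemma 1.** (a) $H\ge\frac12H_0-O(1/N)$.

(b) For $N^{-5/6}\le E\le1$, we have $\|\mathbb 1(H>E)\Psi_0\|\lesssim N^{-5/6}E^{-3/4}$.

*Proof.* Regard states as functions of $\sigma\in\{\pm1\}^N$ with the uniform measure, so that $\Psi_0=1$. Let $(\nabla\sigma)_j=\sigma_{j+1}-\sigma_j$. For $1/N\le\lambda\le1$, set $G=(\nabla^{\sf T}\nabla+\lambda^2)^{-1}$ and $W=\sigma\cdot G\sigma$.

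The difference between $W$ and its value after exchanging $j$ and $j+1$ is

$$W_j=2(\nabla\sigma)_j(\nabla G\sigma)_j-(1-\theta_j)(\nabla\sigma)_j^2,\qquad\theta_j=\lambda^2\big[(\nabla\nabla^{\sf T}+\lambda^2)^{-1}\big]_{jj}.$$

The Dirichlet Green function is bounded by that of the infinite chain, so $0\le\theta_j\le\lambda/2$. Summing over $j$ gives

$$8V=\sum_jW_j+2\lambda^2W-2-\sum_j\theta_j(\nabla\sigma)_j^2,\qquad\sum_jW_j^2\le32(W+N).\tag{B1}$$

(a) Since $W_j$ is odd under the exchange, $|\langle\psi,W_j\psi\rangle|\le2\|\Pi_j\psi\|\,\|W_j\psi\|$. Therefore

$$\delta V\ge-\tfrac12H_0-\delta^2(W+N)+\tfrac14\delta\lambda^2W-O(\delta\lambda N).$$

Choosing $\lambda^2=4\delta$ cancels $W$ and leaves an error $O(1/N)$.

(b) Take $\lambda^2=E$. We have $W_j\Psi_0=\Pi_jW_j\Psi_0$ and $\operatorname{Tr}G\lesssim N/\lambda$. The function $8V-\sum_jW_j$ has mean zero, and its variance is $\lesssim\lambda^4\operatorname{Tr}G^2+\lambda^2N\lesssim\lambda N$. Hence

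$$|\langle\psi,V\Psi_0\rangle|\lesssim(N/\lambda)^{1/2}\|(H_0+E)^{1/2}\psi\|.$$

Put $\psi=H^{-1}\mathbb 1(H>E)\Psi_0$. Using $H\Psi_0=\delta V\Psi_0$ and part (a), we get $\|\mathbb 1(H>E)\Psi_0\|\lesssim\delta N^{1/2}E^{-3/4}$. ∎

## Appendix C: Estimates on weakly excited states

### 1. A measure of excitation

Set $\varepsilon=10^{-3}$ and $\ell=N^{-1/3+\varepsilon}$. Let $h_\nu=a_\nu-Y^<_\nu$. Since $[Y_\nu^<,S^z_j]=O(\Lambda/N)$, Parseval's identity gives

$$\overline{h^\dagger h}=X+O(\Lambda/N),\qquad X=\bar n-\sum_{|m|\le\Lambda}\tilde Y_m^\dagger\tilde Y_m .$$

Define

$$Z=\Lambda X+\sum_{|m|\le\Lambda}(1+|m|)\tilde Y_m^\dagger\tilde Y_m+N^{\varepsilon/2}\gamma^2S_z^2+N^{-1/3}.\tag{C1}$$

The constant absorbs the error $O(\Lambda^2/N)$. Thus $Z$ dominates the sum of $\Lambda\overline{h^\dagger h}$ and the next two positive terms. Write $P_\beta=\mathbb 1(Z\le\beta\ell)$. A vector $\psi$ is *localized* if $(1-P_\beta)\psi$ is negligible for every fixed $\beta>1$.

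A *word* is a product of boundedly many operators $S_j^\pm$, $\sigma_j$ with one factor $\exp(i\gamma\sum_l\theta_l\sigma_l)$, where the $\theta_l$ are real and bounded. Let $\mathcal A$ consist of linear combinations of words whose coefficients have polynomially bounded $\ell^1$ norm, denoted $|\cdot|_1$. It contains $H$, $Z$, $\alpha_j$ and the operators in Eq. (A3).

Two words whose single-site factors sit on different sites commute up to a phase $1+O(\gamma)$. Since $1/N\le\gamma$, commutation with $\tilde Y_m$, $\bar n$ or $\alpha_j$ multiplies $|\cdot|_1$ by $O(\gamma)$. Commutation with $S_z$ multiplies it by $O(1)$. Hence

$$|[Z,O]|_1\lesssim(\gamma\Lambda^2+N^{1+\varepsilon/2}\gamma^2)|O|_1\lesssim N^{-\varepsilon/2}\ell\,|O|_1 .$$

For $\beta'>\beta$, the Sylvester equation gives $\|(1-P_{\beta'})OP_\beta\|\le\|\mathrm{ad}_Z^kO\|/[(\beta'-\beta)\ell]^k$ for every $k$. We conclude that

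$$(1-P_{\beta'})\,O\,P_\beta\ \text{ is negligible for }O\in\mathcal A\text{ and fixed }\beta'>\beta.\tag{C2}$$

### 2. Rules for estimates

For $O\in\mathcal A$, write $O\preceq L$ if $\|OP_\beta\|\le L(\log N)^{O(1)}$ for each fixed $\beta$. Here $L$ is at least an inverse power of $N$. Equation (C2) lets us insert projectors $P_{\beta'}$ between factors, which gives three rules.

1. Bounds multiply: $O\preceq L$ and $O'\preceq L'$ imply $OO'\preceq LL'$.
2. It suffices to bound matrix elements between vectors in the range of $P_\beta$. Thus bounds pass to adjoints and to smaller positive operators.
3. If $\overline{O^\dagger O}\preceq L^2$, $\overline{O'^\dagger O'}\preceq L'^2$ and $O''_\nu\preceq L''$, then $\overline{O^\dagger O''O'}\preceq LL''L'$, by Cauchy–Schwarz.

From Eq. (C1) and $S_j^z=(h_\nu-h_\nu^\dagger)/2i$ we find

$$\overline{h^\dagger h}\preceq\frac\ell\Lambda,\qquad \bar n,\ \tilde n_m\preceq\ell,\qquad Y_\nu^<\preceq\ell^{1/2},$$

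$$\gamma S_z\preceq N^{-\varepsilon/4}\ell^{1/2},\qquad\sum_l\theta_lS_l^z\preceq\|\theta\|_2\Big(\frac{N\ell}\Lambda\Big)^{1/2}.\tag{C3}$$

The bound on $Y^<_\nu$ uses $\sum_{|m|\le\Lambda}(1+|m|)^{-1}\lesssim\log N$.

For $N^{-5/6}\le E\le N$ define

$$K=1+H/E,\qquad \|\psi\|_E^2=\|\psi\|^2+E^{-1}\sum_j\|\Pi_j\psi\|^2 .$$

Lemma 1 gives $\|\psi\|_E\lesssim\|K^{1/2}\psi\|$. Write $O\preceq_EL$ if, for each fixed $\beta$ and all $\psi,\psi'$ in the range of $P_\beta$,

$$|\langle\psi,O\psi'\rangle|\le L(\log N)^{O(1)}\|\psi\|_E\|\psi'\|_E .$$

Commuting $\Pi_j$ through a factor gives a fourth rule.

4. If $O\preceq_EL$, $O'\preceq L'$ and $\|[\Pi_j,O']\|\lesssim L'(E/N)^{1/2}$, then $OO'$ and $O'O$ are $\preceq_ELL'$.

By Eq. (A6), the commutator condition holds for the factors used below.

### 3. Rates of change

Put $u=N^{1/6}E^{1/2}\ge N^{-1/4}$. By Eq. (A5) and $b=\Pi_jb+b\Pi_j$, the second term in the bracket of Eq. (A4) is $\preceq_E(E\ell/N)^{1/2}$. The first is $\preceq(\Lambda\ell)^{1/2}/N$, which is smaller because $\Lambda\le NE$. Also $\sin(\kappa/2)\preceq(|m|+\ell^{1/2})/N$. Therefore

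$$TR_m\preceq_Eu\,(|m|+\ell^{1/2})\,\ell^{1/2}.\tag{C4}$$

Use $\tilde Y_m=(\tilde e_m-\tilde e_{-m}^\dagger)/2i$ and $\bar n=\frac12-\frac12(\tilde e_0+\tilde e_0^\dagger)$ in Eq. (A3). This yields

$$i[H,\tilde Y_m]=-i\omega_m\tilde Y_m+\delta_{m0}\frac{\gamma^2S_z}{2N}+D_m,\qquad TD_m\preceq_Eu(1+|m|)\ell^{1/2},\tag{C5}$$

$$T\Big(i[H,\bar n]-\frac{\gamma^2}N\tilde Y_0S_z\Big)\preceq_Eu\ell .$$

The term $-\gamma^2\tilde n_mS_z/N$ is included in $D_m$.

In $[H,Z]$ the frequencies $\omega_m$ cancel. The terms $\gamma^2\tilde Y_0S_z/N$ cancel in $[H,X]$. One such term remains from the second part of Eq. (C1), and it is $\preceq N^{-\varepsilon/4}\ell/T$.

For the terms containing $D_m$, Eqs. (C1) and (A6) and Cauchy–Schwarz give, on the range of $P_\beta$,

$$\sum_{|m|\le\Lambda}(1+|m|)\|\tilde Y_m\psi\|_E\lesssim\Lambda\ell^{1/2}\|\psi\|_E .$$

Each such term has a coefficient at most $\Lambda$ in $Z$. Altogether,

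$$T[H,Z]\preceq_E(u\Lambda^2+N^{-\varepsilon/4})\,\ell.\tag{C6}$$

### 4. The initial state

Let $\mathcal N=\sum_j(\frac12-S_j^x)$, so that $\mathcal N\Psi_0=0$. A rotation by $O(\gamma)$ turns the projector $\frac12-S^x_j$ into an operator bounded by $2(\frac12-S^x_j)+O(\gamma^2)$. Since $\gamma^2N\le1$, the exponential factor $U$ of a word satisfies $U^\dagger e^{2\mathcal N}U\lesssim e^{4\mathcal N}$.

Hence Eq. (C2) also holds for the projectors $\mathbb 1(\mathcal N\le\beta\log^2N)$, with $\beta'=4\beta$. Rules 1–3 then hold for the corresponding relation $\preceq_0$. We write $O_0(L)$ for an operator that is $\preceq_0L$. In particular,

$$\mathcal N\preceq_01,\qquad\sum_l\theta_lS_l^{y}\preceq_0\|\theta\|_2,\qquad\sum_l\theta_lS_l^{z}\preceq_0\|\theta\|_2 .$$

Introduce the orthonormal modes $\zeta_0=N^{-1/2}\sum_l\sigma_l$ and $\zeta_m=(2/N)^{1/2}\sum_l\cos(\pi mx_l)\sigma_l$. Summing the cosines gives

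$$\alpha_\nu=\gamma\sqrt{2N}\sum_{m=1}^{N-1}\frac{\zeta_m\sin\pi mx_\nu}{q_m}+O(\gamma),\qquad q_m=2N\tan\frac{\pi m}{2N}\ge\pi m.\tag{C7}$$

Thus $\alpha_\nu\preceq_0N^{-1/6}$ and $\tilde\alpha_m\preceq_0N^{-1/6}/(1+|m|)$, while $\alpha_\nu-\alpha_\nu^<\preceq_0N^{-1/6}\Lambda^{-1/2}$.

Expanding $Y_\nu=S_j^y\cos\alpha_\nu+S_j^x\sin\alpha_\nu$, and likewise $n_\nu$, we obtain

$$\tilde Y_m=\tfrac12\tilde\alpha_m+O_0(N^{-1/2}),\qquad\tilde e_0=\tfrac12-\tfrac14\overline{\alpha^2}+\frac{iS_y}N+O_0(N^{-2/3}).\tag{C8}$$

It follows that $X=\frac14\overline{(\alpha-\alpha^<)^2}+O_0(N^{-2/3})$, and hence $Z\preceq_0N^{-\varepsilon/2}\ell$. Applying this bound to every power of $Z$ shows that $\Psi_0$ is localized.

## Appendix D: Stability of weakly excited states

Set

$$E_1=N^{-5/6},\quad E_2=N^{-2/5},\qquad\Lambda_1=\lfloor N^{0.12}\rfloor,\quad\Lambda_2=\lfloor N^{0.01}\rfloor .$$

**Lemma 2.** Let $(E,\Lambda)$ be one of $(E_1,\Lambda_1)$, $(E_1,\Lambda_2)$ or $(E_2,\Lambda_2)$. For every $\chi\in C_c^\infty(\mathbb R)$, the vector $\chi(H/E)\Psi(t)$ is localized for $|t|\le T$.

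*Proof.* In each case $u\Lambda^2\le N^{-0.01}$. For $E\le E'\le N$ put $T'=T(E/E')^{1/2}$. Equation (C6) gives

$$T'[H,Z]\preceq_{E'}N^{-\varepsilon/4}\ell,\qquad T'E'\ge1 .$$

Consider a linear family of localized vectors, each of norm $O(1)$, that is closed under multiplication by $H/E'$. We claim that its members stay localized for $|t|\le T'$. In this argument $K=1+H/E'$.

Let $\mathcal S$ be the class of smooth functions supported in $(1,\infty)$ with compactly supported derivative. We abbreviate $f(Z/\ell)$ by $f$. Suppose that

$$\|K^{1/2}f\psi(t)\|=O(N^{-s})\tag{D1}$$

for all $f\in\mathcal S$, all $\psi$ in the family and all $|t|\le T'$. The constant may depend on the support of $f$ and linearly on finitely many of its derivatives. This is trivially true for $s=-1$.

Choose $f_0\in C_c^\infty(1,\infty)$ equal to one near the convex hull of $\operatorname{supp}f'$. By Eq. (C2), $[H,f]-f_0[H,f]f_0$ is negligible. Writing $f'(x)=\int k(y)e^{iyx}dy$, we also have

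$$[H,f]=\frac1\ell\int dy\,k(y)\int_0^1d\theta\;e^{i\theta yZ/\ell}[H,Z]\,e^{i(1-\theta)yZ/\ell}.$$

Apply the bound on $[H,Z]$, and apply (D1) to the functions $e^{i\theta yx}f_0(x)$ and their products with $f$. The constants grow polynomially in $y$, while $k$ decays rapidly. We obtain

$$|\langle\psi,[H,f]\psi\rangle|+|\langle f\psi,[H,f]\psi\rangle|\lesssim N^{-2s-\varepsilon/5}/T'.$$

Using this for $|f|^2$ and integrating in time gives $\|f\psi(t)\|^2\lesssim N^{-2s-\varepsilon/5}$. The same bound holds with $K\psi$ in place of $\psi$. Now

$$\|K^{1/2}f\psi\|^2=\langle f\psi,fK\psi\rangle+\langle f\psi,[H,f]\psi\rangle/E' ,$$

so (D1) holds with $s+\varepsilon/10$ in place of $s$. Iteration proves the claim.

We apply the claim three times.

1. Take $E'=N$ and the polynomials in $H/N$ applied to $\Psi_0$. These are localized by Eq. (C2). Hence $\Psi(t)$ is localized up to times of order $N^{3/4}$.
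2. Take $E'=1$ and the vectors $\chi(H)\Psi_0$. By Fourier transformation they are superpositions of $\Psi(t)$ with negligible weight beyond those times, so they are localized. They remain so up to times of order $N^{5/4}$.
3. Take $E'=E$. Write $\chi(H/E)\Psi_0=\chi(H/E)\chi_1(H)\Psi_0$, where $\chi_1=1$ near zero. Since $1/E\le N^{5/6}$, Fourier transformation and step 2 show that these vectors are localized. The claim now applies with $T'=T$. ∎

## Appendix E: Derivation of Eq. (6)

We have the exact decomposition

$$S_y=N\tilde Y_0+B,\qquad B=\sum_jS_j^y(1-\cos\alpha_j).$$

### 1. Reduction of $B$ to low modes

Put $p_j=Y^<_{j,+}+Y^<_{j,-}$ and $d_j=Y^<_{j,+}-Y^<_{j,-}$.

**Lemma 3.** For $\Lambda=\Lambda_1$ or $\Lambda_2$, both $B$ and $N/2-S_x$ are $\preceq N\ell$. For $\Lambda=\Lambda_1$,

$$B-\tfrac N4\,\overline{p\,d^2}\preceq N^{0.49}.$$

*Proof.* Let $s_j=2S^x_j\sin\alpha_j=Y_{j,+}-Y_{j,-}$. Then $s_j=d_j+h_j'$ with $h'_j=h_{j,+}-h_{j,-}$, so $\overline{s^2}\preceq\ell$.

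Take an interval $I\ni j$ of length $\lfloor1/\gamma\rfloor$. By Eq. (C3), the average of $s_l^2$ over $I$ is $\preceq\ell+\gamma N\ell/\Lambda$. Also $\alpha_j-\alpha_l\preceq(\gamma N\ell/\Lambda)^{1/2}$ for $l\in I$. Averaging $\sin^2\alpha_j\le2\sin^2\alpha_l+2(\alpha_j-\alpha_l)^2$ over $I$ gives

$$\sin^2\alpha_j\preceq N^\varepsilon/\Lambda .$$

The right side is a negative power of $N$. Taking high powers shows that, on the range of $P_\beta$, configurations with some $|\sin\alpha_j|>\frac12$ have negligible weight. Both $\alpha_1$ and $\alpha_{j+1}-\alpha_j$ are $O(\gamma)$. Hence all remaining configurations have $|\alpha_j|\le\pi/6$ for every $j$.

On these configurations $1-\cos\alpha_j\le s_j^2$, which proves $B\preceq N\ell$. The bound on $N/2-S_x=N\bar n-\sum_jS_j^x(1-\cos\alpha_j)$ follows in the same way.

Now let $\Lambda=\Lambda_1$. Write $s^4=(d+h')^\dagger s^2(d+h')$ and use $[d_j,\sin\alpha_j]=O(\gamma\Lambda)$. Then

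$$\overline{s^4}\preceq\ell^2+N^\varepsilon\ell/\Lambda^2\lesssim N^{-0.57}.$$

For $|\alpha_j|\le\pi/6$, the difference $S_j^y(1-\cos\alpha_j)-\frac14(Y_{j,+}+Y_{j,-})s_j^2$ is $S_j^y$ times a function of $\alpha_j$ of size $O(s_j^4)$. Its average is therefore $\preceq N^{-0.57}$.

Next substitute $Y_\nu=Y^<_\nu+\frac12(h_\nu+h_\nu^\dagger)$. Since $[h_\nu,s_j^2]=O(\gamma\Lambda)$, rule 3 bounds the resulting error by

$$(\ell/\Lambda)^{1/2}N^{-0.285}+\gamma\Lambda\lesssim N^{-0.51}.$$

Finally,

$$ps^2=pd^2+pd\,h'+h'^\dagger ps+[p,h'^\dagger]s,\qquad[p,h'^\dagger]=O(\gamma\Lambda^2).$$

The last three terms have averages $\preceq\ell^{3/2}\Lambda^{-1/2}+\gamma\Lambda^2\ell^{1/2}\lesssim N^{-0.55}$. ∎

### 2. Time evolution

**Lemma 4.** Let $\psi$ be spectrally supported in $H\lesssim E$. Suppose that $\psi(s)=e^{-iHs}\psi$ and $K\psi(s)$ are localized for $0\le s\le t$. For $O_s\in\mathcal A$ put $\dot O_s=\partial_sO_s+i[H,O_s]$. If

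$$T\dot O_s\preceq_EL,\qquad T\partial_s\dot O_s\preceq_EEL,$$

then, up to a negligible term,

$$\|e^{iHt}O_t\psi(t)-O_0\psi\|\le L(\log N)^{O(1)}\|\psi\| .$$

*Proof.* The vector $\dot O_s\psi(s)$ is localized. In a scalar product with it, any test vector $\psi'$ may therefore be replaced by $f(Z/\ell)\psi'$, where $f\in C_c^\infty$ equals one on $[0,2]$.

By Eq. (A6), $\|[\Pi_j,f(Z/\ell)]\|\lesssim\Lambda^2\gamma/(N\ell)\lesssim(E/N)^{1/2}$. Hence $\|f(Z/\ell)\psi'\|_E\lesssim\|K^{1/2}\psi'\|$. Up to logarithms, it follows that

$$\|K^{-1/2}\dot O_s\psi(s)\|\lesssim L\|\psi\|/T .$$

The same bound holds for $\dot O_sK\psi(s)$ and for $E^{-1}\partial_s\dot O_s\,\psi(s)$.

The vector to be estimated is $\psi_*=\int_0^te^{iHs}\dot O_s\psi(s)\,ds$. Integration by parts gives

$$K\psi_*=\int_0^te^{iHs}\Big(\dot O_sK+\frac iE\partial_s\dot O_s\Big)\psi(s)\,ds-\frac iE\Big[e^{iHs}\dot O_s\psi(s)\Big]_0^t .$$

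Now use $\|\psi_*\|\lesssim\|K^{-1/2}K\psi_*\|$ and $TE\ge1$. ∎

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Split $\Psi_0=\psi_1+\psi_2+\psi_3$, where

$$\psi_1=\chi(H/E_1)\Psi_0,\qquad\psi_1+\psi_2=\chi(H/E_2)\Psi_0 .$$

Lemma 1 gives $\|\psi_2\|\lesssim N^{-5/24}$ and $\|\psi_3\|\lesssim N^{-8/15}$. By Lemma 2, $\psi_1$ meets the hypotheses of Lemma 4 with $(E_1,\Lambda_1)$, and $\psi_2$ meets them with $(E_2,\Lambda_2)$. On $\psi_3$, any operator of norm $O(N)$ contributes only $O(N^{7/15})$.

*The uniform mode.* Take $O_s=N\tilde e_0\,e^{i(t-s)\gamma^2S_z/N}$, or its adjoint. Equations (A3) and (C4) give $L=Nu\ell$. The derivative $\partial_s$ adds a factor of norm at most $\gamma^2\le E$.

The errors on $\psi_1$ and $\psi_2$ are both $O(N^{0.43})$. With $\Phi=\gamma^2tS_z/N$, we obtain

$$e^{iHt}N\tilde Y_0e^{-iHt}\Psi_0=\frac N{2i}\big(\tilde e_0e^{i\Phi}-e^{-i\Phi}\tilde e_0^\dagger\big)\Psi_0+O(N^{7/15}).\tag{E1}$$

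*The cubic term.* Lemma 3 gives $\|B\psi_2(t)\|=O(N^{0.46})$. For $\psi_1$, take $\Lambda=\Lambda_1$ and define

$$\mathcal Y_\nu(s)=\sum_{|m|\le\Lambda}e^{-i\pi mx_\nu-i\omega_m(t-s)}\tilde Y_m+(t-s)\frac{\gamma^2S_z}{2N}.$$

Let $B_s$ be $\frac N4\overline{pd^2}$ with $Y^<$ replaced by $\mathcal Y(s)$, so that $B_t=\frac N4\overline{pd^2}$.

By Eqs. (C1), (C3) and (C5), $\mathcal Y_\nu\preceq\ell^{1/2}$ and $T\dot{\mathcal Y}_\nu\preceq_Eu\Lambda^2\ell^{1/2}$. Each derivative $\partial_s$ adds a factor $O(\Lambda/T)$, which is smaller than $E_1$. Rule 4 shows that Lemma 4 applies to $B_s$ with

$$L=Nu\Lambda^2\ell^{3/2}\le N^{0.492}.$$

Moreover, $B_0\preceq N\ell^{3/2}$, and $\Psi_0-\psi_1$ is localized with norm $O(N^{-5/24})$. Together with Lemma 3, this gives

$$e^{iHt}Be^{-iHt}\Psi_0=B_0\Psi_0+O(N^{0.495}).\tag{E2}$$

### 3. Evaluation on the initial state

We have $\Phi=r\gamma\sqrt N\zeta_0\preceq_0N^{-1/6}$ and $[\tilde e_0,e^{i\Phi}]=O(\gamma)$. By Eq. (C8), the operator on the right of Eq. (E1) equals

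$$S_y+\tau S_z-N\Big(\frac{\Phi^3}{12}+\frac{\Phi\,\overline{\alpha^2}}4\Big)+O_0(N^{1/3}).\tag{E3}$$

Let $\alpha^<(x)$ now denote the sum in Eq. (C7) truncated at $m=\Lambda$. Since $\omega_mt=\pi mr$, Eq. (C8) gives

$$\mathcal Y_\nu(0)=\tfrac12\big[\Phi+\alpha^<(x_\nu+r)\big]+O_0(\Lambda N^{-1/2}).$$

Write $\alpha^<(r\pm x_j)=\phi_j\pm\psi_j$, where $\phi_j$ and $\psi_j$ are commuting diagonal operators. Then

$$B_0=\tfrac N4\overline{(\Phi+\phi)\psi^2}+O_0(N^{1/3}).$$

The function $\alpha^<$ is an odd trigonometric polynomial, and $3\Lambda<2N$. Discrete averages of its first three powers therefore equal integrals and are unchanged by the shift $r$. Hence

$$\bar\phi=0,\qquad\overline{\phi^2+\psi^2}=\overline{(\alpha^<)^2},\qquad\overline{\phi^3+3\phi\psi^2}=0 .$$

Replacing $\overline{\alpha^2}$ by $\overline{(\alpha^<)^2}$ in Eq. (E3) costs $O_0(N^{1/2}/\Lambda)$. The cubic terms of Eqs. (E2) and (E3) then add up to $-\frac N{12}\overline{(\Phi+\phi)^3}$.

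This is Eq. (6), because $\Phi+\phi_j=\gamma\sqrt N\varphi_j$ with

$$\varphi_j=r\zeta_0+\sqrt2\sum_{m=1}^{\Lambda_1}\frac{\sin\pi mr}{q_m}\cos(\pi mx_j)\,\zeta_m.\tag{E4}$$

All bounds are uniform for $0\le r\le r_0$.

## Appendix F: Evaluation of the squeezing parameter

Let $Q=\overline{\varphi^3}$, and let $\mathbb E$ denote the average over independent signs $\sigma_l$. Since $S_y\Psi_0=-iS_z\Psi_0$, Eq. (6) gives, for real $k$,

$$\frac2{\sqrt N}\big\|[S_y-(\tau+k)S_z]\Psi(t)\big\|=\Big[1+\mathbb E\big(k\zeta_0+\tfrac g6Q\big)^2\Big]^{1/2}+O(N^{-c}).\tag{F1}$$

The coefficients of the $\sigma_l$ in $\varphi_j$ are $O(N^{-1/2}\log N)$. Moments up to order six therefore obey Wick's rule with error $O(N^{-1}\log^6N)$. Also

$$\mathbb E\,\varphi_j\varphi_l=C(x_j,x_l)+O(1/\Lambda_1),\qquad\mathbb E\,\varphi_j\zeta_0=r .$$

Up to errors $O(N^{-c})$, we find $\mathbb E\,Q\zeta_0=A(r)$ and

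$$\mathbb EQ^2-A(r)^2=6\iint C^3+9\iint C(x,x)\,[C(x,y)-r^2]\,C(y,y)=6w(r).$$

The last equality uses $C(x,x)=r^2+\sum_mc_m(1+\cos2\pi mx)$. The square of the right side of Eq. (F1) thus tends to

$$1+\frac{g^2w(r)}6+\Big(k+\frac{gA(r)}6\Big)^2.\tag{F2}$$

Let $\Gamma$ be the covariance matrix of $(S_y,S_z)$ in $\Psi(t)$. Since $\operatorname{Var}S_z=N/4$, minimizing over $k$ gives

$$\det\Gamma=(N/4)^2\big[1+g^2w/6+O(N^{-c})\big].$$

Equation (6) shows that the larger eigenvalue of $\Gamma$ is $\frac N4[\tau^2+O(\tau+1)]$. Lemma 3, applied to $\psi_1(t)$, gives $\langle S_x\rangle=\frac N2[1+O(N^{-c})]$. Since $\tau^2=g^{2/3}N^{2/3}r^2$, Eq. (5) follows.

The uncertainty relation $\det\Gamma\ge\langle S_x\rangle^2/4$ gives $\xi^2\gtrsim(1+\tau^2)^{-1}$. This excludes $r\to0$ from the minimization and completes the proof of the theorem.

For pinned holes, the squared norms in Eq. (F1) add with weights $f_i$ and a common $k$. Summing Eq. (F2) over the segments and minimizing over $k$ gives Eq. (11).

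It remains to prove Eq. (7). The kernel $C-r^2$ is positive semidefinite, and so are its pointwise powers. Hence

$$w(r)\ge\iint C^3\ge r^6+3r^2\sum_mc_m^2 .$$

All $c_m$ vanish exactly when $r$ is an integer, and in that case $w=r^6$.

For $r\le\frac12$ we have $C(x,y)=\Theta(x-y)+\Theta(x+y)$, where $\Theta$ is 2-periodic and equals $\frac14(2r-|y|)_+$ on $[-1,1]$. The period averages of $\Theta$, $\Theta^2$ and $\Theta^3$ are $r^2/2$, $r^3/6$ and $r^4/16$. The variables $x\pm y$ are independent and uniform on the torus, so

$$\iint C^3=2\cdot\frac{r^4}{16}+6\cdot\frac{r^3}6\cdot\frac{r^2}2=\frac{r^4}8+\frac{r^5}2 .$$

In the same range $A(r)=\frac32(r^2+r^3)$. Finally, $c_m\le\min(r,1/m)^2$ gives $\sum_mc_m^2c_{2m}=O(r^5)$. For $r\ge\frac12$ we have $w\ge r^6\ge r^4/8$. This proves Eq. (7).

## References

[1] L. Pezzè, A. Smerzi, M. K. Oberthaler, R. Schmied and P. Treutlein, Rev. Mod. Phys. **90**, 035005 (2018).

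[2] D. J. Wineland *et al.*, Phys. Rev. A **46**, R6797 (1992).

[3] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[4] T. Hernández Yanes, A. Niezgoda and E. Witkowska, arXiv:2403.06521.

[5] A. M. Rey, L. Jiang, M. Fleischhauer, E. Demler and M. D. Lukin, Phys. Rev. A **77**, 052305 (2008).

[6] M. Mamaev, D. Barberena and A. M. Rey, arXiv:2306.05313.

[7] M. Płodzień and J. Chwedeńczuk, arXiv:2603.17071.

[8] M. A. Perlin, C. Qu and A. M. Rey, arXiv:2006.00723.

[9] M. Block *et al.*, arXiv:2301.09636.

[10] T. Roscilde, T. Comparin and F. Mezzacapo, Phys. Rev. Lett. **131**, 160403 (2023).

[11] A. Solfanelli, A. Smerzi, P. Zoller and N. Defenu, arXiv:2605.03032.

[12] Y. K. Lee *et al.*, arXiv:2409.17398.

[13] A. Widera *et al.*, arXiv:0709.2094.

[14] A. Sinatra *et al.*, Phys. Rev. Lett. **107**, 060404 (2011).

[15] M. Kwaśnicki, M. Napiórkowski, S. Petrat and M. Pietruszka, arXiv:2610.17883.

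[16] V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990); D. Bernard and G. Felder, Nucl. Phys. B **365**, 98 (1991).

[17] L. V. Delacrétaz, V. Gorbenko, J. Wang, B. Zan and A. Zhabin, arXiv:2606.20850.

[18] W. Hunziker, I. M. Sigal and A. Soffer, Commun. Partial Differ. Equ. **24**, 2279 (1999).

[19] L.-M. Duan, E. Demler and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003).
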